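\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\val}{\mathrm{val}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Rigid frameworks with arbitrarily placed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider frameworks in the plane and on concentric cylinders in which $k$ vertices are placed arbitrarily and the rest are generic. We prove that every circuit of the rigidity matroid is covered by a number of rigid clusters and single edges which is bounded in terms of $k$ alone. For each fixed $k$ this gives a counting characterisation of infinitesimal rigidity and a deterministic polynomial-time algorithm, whatever algebraic relations hold between the $k$ points. We also show that for unbounded $k$ the problem is as hard as testing symbolic determinants, even when the special vertices occupy only three points.
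\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a placement $p$ of its vertices, the edges being regarded as bars of fixed length. We are concerned with frameworks in the plane, and with frameworks in $\mathbb{R}^3$ whose vertices slide on concentric cylinders. When $p$ is generic, infinitesimal rigidity can be decided by counting edges. This is due to Pollaczek-Geiringer \cite{PG} and Laman \cite{La} for the plane, and to Nixon, Owen and Power \cite{NOP} for cylinders.

The frameworks met in computer aided design are seldom generic. Special positions are also needed within the generic theory, for example in the study of vertex splitting and global rigidity \cite{JKN,Cr}. This has led to a series of results in which a few vertices are in a prescribed special position. The following one was proved for the plane by Fekete, Jord\'an and Kaszanitzky, and for cylinders by Jackson, Kaszanitzky and Nixon.

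\begin{theorem}\cite{FJK,JKN}\label{thm:uv}
Suppose that $p(u)=p(v)$ for two distinct vertices $u,v$, and that $p$ is otherwise generic. Then $(G,p)$ is infinitesimally rigid if and only if generic realisations of $G-uv$ and $G/uv$ are both infinitesimally rigid.
\end{theorem}

In the plane, three collinear vertices were treated in \cite{JJ}, vertices at one common point in \cite{GJ}, and vertices on one common line in \cite{EJ}. Arbitrary positions are allowed in \cite{KT}, but only for vertices which are pinned. Each of these results concerns one kind of special position. To our knowledge no characterisation was available for two coincident pairs in general position, or for six points on a conic.

We deal with all special positions at once. Call $(G,p)$ \emph{$T$-generic} if the vertices of $T\subseteq V$ are placed in any way whatsoever, and the remaining vertices are generic relative to them. The generic theorems say that every circuit of the rigidity matroid is rigid. Our main result is that this fails only by an amount bounded in terms of $|T|$.

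\begin{theorem}\label{thm:main}
For every $k$ there is a number $f(k)$ with the following property. Let $(G,p)$ be a $T$-generic framework in the plane or on concentric cylinders, with $|T|\le k$, and let $C$ be a circuit of its rigidity matroid. Then there are at most $f(k)$ vertex sets which together induce all but at most $f(k)$ edges of $C$, and on each of which every infinitesimal flex of $(C,p)$ is trivial.
\end{theorem}

We deduce a counting characterisation of independence (Theorem \ref{thm:char}) and, for each fixed $k$, a deterministic polynomial-time algorithm for the rank (Theorem \ref{thm:alg}). It also follows that the continuum of possible placements of $k$ points gives rise to only finitely many rigidity theories (Corollary \ref{cor:finite}). The bound on $|T|$ cannot be dropped without derandomising the test for a non-zero symbolic determinant (Theorem \ref{thm:hard}).

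The proof does not use an inductive construction. We fix a flex of a circuit, and move one generic vertex while the other velocities stay unchanged. For a vertex of degree three this is the familiar argument behind 1-extensions \cite{TW}. A vertex of degree four turns out to move along a curve, which in the plane is the conic known from complete bipartite frameworks \cite{BR}. The curves of adjacent vertices determine each other, and genericity then limits how many such vertices there can be.

Section \ref{sec:frame} contains the definitions and the counting condition. In Section \ref{sec:move} we study the effect of moving a vertex. Section \ref{sec:char} contains the proofs of Theorem \ref{thm:main} and its consequences. In Section \ref{sec:hard} we consider unbounded $T$, and Section \ref{sec:end} closes with some remarks.

\section{Frameworks in the plane and on concentric cylinders}\label{sec:frame}

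Each vertex $v$ is confined to a surface $S_v$. Either every $S_v$ is the plane, or every $S_v$ is a cylinder $x_1^2+x_2^2=r_v^2$ with $r_v>0$. The radii are arbitrary and may be repeated. For a point $x$ on a cylinder we put $\bar x=(x_1,x_2)$, and we record a tangent velocity at $x$ by its angular and vertical components $(\varphi,\zeta)$. Velocities thus have two coordinates in both settings. Put
\[
d(x,y)=\begin{cases} x-y &\text{in the plane,}\\ (x_2y_1-x_1y_2,\ x_3-y_3)&\text{on cylinders.}\end{cases}
\]
The row of the rigidity matrix for a pair $uv$ is the linear form
\[
R_{uv}(m)=d(p(u),p(v))\cdot(m(u)-m(v))
\]
in a velocity assignment $m$. We call $m$ an (infinitesimal) \emph{flex} if $R_e(m)=0$ for all $e\in E$. The \emph{trivial motions} are the fields $x\mapsto t+\theta x^\perp$ in the plane, and the constant fields on cylinders. The framework is \emph{infinitesimally rigid} if all its flexes are trivial. The rows $R_e$ define its \emph{rigidity matroid}, and it is \emph{independent} if they are linearly independent.

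A \emph{load} on $X\subseteq V$ is a linear form in the velocities of the vertices of $X$. It \emph{involves} $v$ if it depends on $m(v)$. Let $L(X)$ be the space of loads on $X$ which vanish on all trivial motions. We say that $X$ is \emph{full} if a trivial motion is determined by its values on $p(X)$. This means that $|p(X)|\ge 2$ in the plane, and that $X\neq\emptyset$ on cylinders. We write $E(X)$ for the set of edges induced by $X$.

\begin{theorem}\cite{PG,La,NOP}\label{thm:laman}
A generic framework is independent if and only if $|E(X)|\le \dim L(X)$ for all full sets $X$. Here $\dim L(X)$ is $2|X|-3$ in the plane and $2|X|-2$ on cylinders.
\end{theorem}

\subsection{Realisations with special points}

Let $T\subseteq V$, and let $K$ be the field generated by the radii and the coordinates of the points of $p(T)$. We say that $p$ is \emph{$T$-generic} if $K(p)$ has transcendence degree $2|V\sm T|$ over $K$. In proofs we allow complex points and velocities. We make repeated use of the following fact, and refer to it as \emph{genericity}: if $w\notin T$, then a polynomial over $K(p|_{V-w})$ which vanishes at $p(w)$ vanishes on all of $S_w$.

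A \emph{cover} $\K$ consists of
\begin{itemize}
\item a set $A\subseteq V$, a set $F\subseteq E(A)$, and full sets $P_1,\dots,P_q\subseteq A$;
\item pairwise disjoint, possibly empty, sets $Y_1,\dots,Y_q\subseteq V\sm A$.
\end{itemize}
Its \emph{order} is $\max\{|A|,q\}$. Its edge set and its \emph{value} are
\[
E(\K)=F\cup\bigcup_{j}E(P_j\cup Y_j),\qquad \val(\K)=\rho+2\sum_j|Y_j|,
\]
where $\rho$ is the dimension of the space spanned by the rows $R_e$, $e\in F$, and the spaces $L(P_j)$. Note that $\rho$ depends only on the points of $A$. These covers are modelled on those of Lov\'asz and Yemini \cite{LY}.

\begin{lemma}\label{lem:val}
The space spanned by the rows of $F$ and the spaces $L(P_j\cup Y_j)$ has dimension $\val(\K)$. Hence $|E(\K)|\le\val(\K)$ if $(G,p)$ is independent.
\end{lemma}

\begin{proof}
Since $P_j$ is full, $L(P_j\cup Y_j)$ projects onto the space of all loads on $Y_j$, with kernel $L(P_j)$. The first claim follows because $A,Y_1,\dots,Y_q$ are disjoint. The space in question contains the row of every edge of $E(\K)$, which gives the second claim.
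\end{proof}

For example, let $T$ be the smaller side of $K_{3,4}$, placed at distinct points of one ruling of a cylinder. Eliminating the velocity of any other vertex from its three rows leaves a load on $T$, and the four loads so obtained lie in a space of dimension three. Thus the cover with $A=V$, $F=E$ and $q=0$ has twelve edges and value at most eleven, although the graph satisfies the count of Theorem \ref{thm:laman}.

\section{Moving a generic vertex}\label{sec:move}

A \emph{flag} is a pair $(x,\mu)$ of a point and a velocity. Two flags $(x,\mu)$ and $(y,\mu')$ are \emph{compatible} if $d(x,y)\cdot(\mu-\mu')=0$. The \emph{determinant} $D(x)$ of three flags $(p_i,m_i)$ is the determinant of the $3\times 3$ matrix with rows
\[
\bigl(d(x,p_i),\ d(x,p_i)\cdot m_i\bigr),\qquad i=1,2,3.
\]
If two of the vectors $d(x,p_i)$ are independent, then $D(x)=0$ if and only if some flag at $x$ is compatible with all three flags.

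\begin{lemma}\label{lem:three}
(a) In the plane, $D$ has degree at most two and vanishes at each $p_i$. If the $p_i$ are distinct real points and $D\equiv0$, then some trivial motion takes the value $m_i$ at $p_i$ for all $i$.\\
(b) On cylinders, suppose that $p_1,p_2,p_3$ are not collinear and that $\bar p_3$ is parallel to neither $\bar p_1$ nor $\bar p_2$. If $D$ vanishes on some cylinder about the axis, then $m_1=m_2=m_3$.
\end{lemma}

\begin{proof}
(a) Row $i$ vanishes at $p_i$, and subtracting the first row from the others shows that the degree is at most two. Suppose $D\equiv 0$. If the points are not collinear, then at a third point of the line $p_ip_j$ the value of $D$ is a non-zero multiple of $(p_i-p_j)\cdot(m_i-m_j)$. So the $m_i$ form a flex of a non-degenerate triangle, and such a flex is trivial.

Otherwise we may assume $p_i=(t_i,0)$. Put $m_i=(\xi_i,\eta_i)$. Then
\[
D=x_2\sum_i\lambda_i\bigl((x_1-t_i)\xi_i+x_2\eta_i\bigr),
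\]
where $\lambda$ is an affine dependence of the $t_i$. Hence $\sum\lambda_i\xi_i=\sum\lambda_it_i\xi_i=\sum\lambda_i\eta_i=0$. So $\xi_i$ is constant and $\eta_i$ is an affine function of $t_i$, as required.

(b) Write $d(x,p_i)=(\alpha_i,\beta_i)$ and $m_i=(\varphi_i,\zeta_i)$. Here $\alpha_i$ is a linear form in $\bar x$, and $\beta_i=x_3-z_i$ where $z_i$ is the height of $p_i$. Comparing coefficients of $x_3$ shows that
\begin{equation}\label{eq:indep}
\alpha_i\beta_j-\alpha_j\beta_i\not\equiv0\quad\text{whenever } p_i\ne p_j .
\end{equation}
With products taken coordinatewise, $D=\det(\alpha,\beta,\alpha\varphi)+\det(\alpha,\beta,\beta\zeta)$. The two terms are homogeneous in $\bar x$ of degrees two and one. Replacing $\bar x$ by $-\bar x$ shows that each vanishes on the cylinder, and hence identically.

On the plane $\alpha_3=0$ the first term is $\pm\beta_3\alpha_1\alpha_2(\varphi_1-\varphi_2)$, so $\varphi_1=\varphi_2$. The first term now equals $\alpha_3(\varphi_3-\varphi_1)(\alpha_1\beta_2-\alpha_2\beta_1)$, so $\varphi_3=\varphi_1$ by (\ref{eq:indep}). If the $z_i$ are not all equal, then one of them, $z_j$ say, differs from both the others. The same argument, applied to the second term and the plane $\beta_j=0$, shows that $\zeta$ is constant. If the $z_i$ are equal then $\det(\alpha,\mathbf 1,\zeta)\equiv0$. The $\bar p_i$ are then affinely independent, so $\mathbf 1$ and the values of $\alpha$ span $\mathbb C^3$. Again $\zeta$ is constant.
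\end{proof}

The \emph{spoke} of a point $y$ on a cylinder is the horizontal line through $y$ which meets the axis. For $\mu\neq0$, the equation $d(x,y)\cdot\mu=0$ defines a plane containing the spoke of $y$. Two distinct spokes which are coplanar span either a horizontal plane or a plane through the axis.

\begin{lemma}\label{lem:planes}
On cylinders, let $w,a,b\notin T$ be distinct and let $\mu_a,\mu_b\neq0$. Then no curve on $S_w$ through $p(w)$ satisfies both $d(x,p(a))\cdot\mu_a=0$ and $d(x,p(b))\cdot\mu_b=0$.
\end{lemma}

\begin{proof}
The spokes of $p(a)$ and $p(b)$ are skew, so the two planes are distinct. Such a curve would therefore be a line, and hence a ruling. A plane containing a ruling and a spoke contains the axis. So $\bar p(w)$ would be parallel to $\bar p(a)$, contrary to genericity.
\end{proof}

\subsection{Bodies and ties}

From now until Theorem \ref{thm:char} we fix a circuit $C$ with at least two edges in a $T$-generic framework with $|T|\le k$. We may assume that $V=V(C)$. Fix a flex $m$ of $(C,p)$ whose coordinates, in a basis of the flex space defined over $K(p)$, are algebraically independent over $K(p)$. Then every load over $K(p)$ which vanishes at $m$ lies in the row space of $C$. The \emph{flag of $v$} is $(p(v),m(v))$.

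A \emph{body} is a full set of the form $\{v: m(v)=g(p(v))\}$, where $g$ is a trivial motion. In the plane every edge of $C$ lies in exactly one body, and two bodies have no two distinct points in common. On cylinders the bodies partition $V$, and we call the edges of $C$ between different bodies \emph{bars}. Bodies and bars together will be called \emph{members}. The \emph{space} of a body $B$ is $L(B)$, and the space of a bar $e$ is spanned by $R_e$. All these spaces lie in the row space of $C$. Let $\Lambda_0$ be the span of the loads on $T$ which lie in the space of some member. It is defined over $K$.

We set aside a few vertices $w\notin T$ as \emph{exceptional}.
\begin{itemize}
\item In the plane, $w$ is exceptional if there are $t,t'\in T$ with $p(t)=p(t')$ and $m(t)\ne m(t')$ such that $w$ shares a body with each of them. Then $(p(w)-p(t))\cdot(m(t)-m(t'))=0$. No two generic points are collinear with $p(t)$, so there is at most one such $w$ for each pair $t,t'$.
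\item On cylinders, $w$ is exceptional if it has three neighbours in $T$, or two coincident neighbours. Then a non-trivial combination of the rows of the edges from $w$ to $T$ is a load on $T$. The edges at any $2k+1$ such vertices are therefore dependent. Since $C$ is a circuit, there are at most $2k+1$ exceptional vertices.
\end{itemize}
Let $T^*$ consist of $T$ and the exceptional vertices. Then $|T^*|\le k^*:=k^2+3k+1$.

We next replace the members by loads on pairs of vertices, which we call \emph{ties}. Every tie belongs to one member and has at least one end outside $T$.
\begin{itemize}
\item In the plane, choose one representative from each class of vertices of $T$ with equal flags. The ties of a body $B$ are the rows $R_{uv}$ with $u\in B\sm T$, where $v\in B-u$ is a representative or lies outside $T$.
\item On cylinders, the row of each bar not contained in $T$ is a tie. In addition, each pair $u,v$ which lies in a body and is not contained in $T$ has two ties $\eta\cdot(m(u)-m(v))$, called \emph{links}. The coordinates of all the vectors $\eta$ are chosen to be algebraically independent over $K(p,m)$.
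\end{itemize}
Let $K'$ be obtained by adjoining these coordinates to $K$. Then $p$ is still $T$-generic over $K'$, and we apply genericity over $K'$. All ties vanish at $m$. Any two ties at a vertex outside $T^*$ have independent direction vectors; on cylinders this uses (\ref{eq:indep}).

\begin{lemma}\label{lem:span}
Let $\Phi$ be a load in the space of a member. Then, modulo $\Lambda_0$, $\Phi$ is a combination of ties of that member whose ends lie in $T$ or are involved in $\Phi$.
\end{lemma}

\begin{proof}
This is clear for a bar. For a body $B$, let $X$ consist of $B\cap T$ and the vertices involved in $\Phi$. It suffices to check that a velocity assignment which is trivial on $B\cap T$, and satisfies the ties of $B$ within $X$, is trivial on $X$. This is clear on cylinders. It holds in the plane because no vertex outside $T$ is collinear with two other distinct points of $p(X)$.
\end{proof}

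A \emph{relation} is a linear combination of ties which lies in $\Lambda_0$. Its ties are those with non-zero coefficients. They form a multigraph, to which the words degree and neighbour will refer. For a vertex $w\notin T$, let $M_w$ be the space of velocity assignments on $V-w$ which are annihilated by $\Lambda_0$ and by the ties of the relation not at $w$. This space is defined over $K'(p|_{V-w})$ and contains $m|_{V-w}$. If the ties at $w$ have ends $a_i$, direction vectors $d_i$ and coefficients $\omega_i$, then
\begin{equation}\label{eq:eq}
\sum_i\omega_id_i=0\qquad\text{and}\qquad\sum_i\omega_i\,d_i\cdot m'(a_i)=0\quad\text{for all } m'\in M_w .
\end{equation}
When we \emph{move $w$ to $x$}, a tie $R_{wa}$ acquires the direction vector $d(x,p(a))$, while a link keeps its vector.

\begin{lemma}\label{lem:deg3}
If $w\notin T^*$ has degree one, two or three in a relation, then its degree is three and its ties all belong to one body.
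\end{lemma}

\begin{proof}
The degree is three by (\ref{eq:eq}), since the $d_i$ are pairwise independent. Also by (\ref{eq:eq}), every element of $M_w$ extends to a velocity at $p(w)$ which satisfies the three ties. By genericity $m|_{V-w}$ extends in this way when $w$ is moved to almost any $x\in S_w$. Let $\mu(x)$ be the resulting velocity.

Suppose that no tie at $w$ is a link. Then the determinant of the flags of the three neighbours vanishes on $S_w$. The neighbours are at distinct points, and on cylinders one of them lies outside $T$. By Lemma \ref{lem:three} their velocities are given by one trivial motion. This motion also gives $m(w)$, which is determined by two of the ties. So the ties lie in one body.

Suppose finally that $w$ has both a link and a bar $wa$. If there are two links then $\mu\equiv m(w)$. If there is only one, with vector $\eta$, then $\mu$ is determined by two bars and so is defined over $K(p,m)$. In this case $\eta\cdot(\mu-m(w))\equiv0$ and the choice of $\eta$ again give $\mu\equiv m(w)$. Hence $d(x,p(a))\cdot(m(w)-m(a))=0$ on $S_w$. This gives $m(a)=m(w)$, which is impossible for a bar.
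\end{proof}

The next lemma uses only (\ref{eq:eq}) and genericity, so it applies to complex $T$-generic placements as well.

\begin{lemma}\label{lem:deg4}
Let $w\notin T^*$ have degree four in a relation, and let $m'\in M_w$. Move $w$ to a point $x$ near $p(w)$. Then a velocity at $x$ which extends $m'$ and satisfies three of the ties at $w$ also satisfies the fourth.
\end{lemma}

\begin{proof}
Solve the first two ties for the velocity of $w$ and substitute in the other two. This gives linear forms $f_3(x),f_4(x)$ on $M_w$. They are rational in $x$, regular at $p(w)$ and defined over $K'(p|_{V-w})$. By (\ref{eq:eq}), $\omega_3f_3(p(w))+\omega_4f_4(p(w))=0$. If $f_3(p(w))=0$ then both forms vanish identically, by genericity. Otherwise genericity gives $f_4=hf_3$ for a rational function $h$ which is regular at $p(w)$. In both cases $f_3(x)(m')=0$ implies $f_4(x)(m')=0$ near $p(w)$. The numbering of the ties was arbitrary.
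\end{proof}

Call a vertex $w$ \emph{ordinary} in a relation if it has degree four, its ties do not all belong to one body, and neither $w$ nor any neighbour of $w$ lies in $T^*$. By Lemma \ref{lem:deg4}, the positions near $p(w)$ to which $m|_{V-w}$ extends are defined by a single equation. So there are an irreducible curve $\gamma_w\subset S_w$ through $p(w)$, and a rational function $\mu_w$ on $\gamma_w$, such that the four ties are satisfied when $w$ is given the flag $(x,\mu_w(x))$, $x\in\gamma_w$.

\begin{lemma}\label{lem:curve}
Let $w$ be ordinary. Then no tie at $w$ is a link, and the determinant of the flags of any three neighbours of $w$ is non-zero on $S_w$. In the plane, $\gamma_w$ is an irreducible conic. On cylinders, $\mu_w$ is not constant and $\gamma_w$ is not a ruling.
\end{lemma}

\begin{proof}
Suppose that three ties at $w$ belong to one body $B$. Some combination of them, with non-zero coefficients, does not involve $w$. By Lemma \ref{lem:span} there is a relation whose ties at $w$ are exactly these three. Subtracting a multiple of it from the given relation, we can remove one of them and keep the fourth tie, which is not in $B$. This contradicts Lemma \ref{lem:deg3}. So no three ties at $w$ belong to one body. By Lemma \ref{lem:three}, any three ties at $w$ which are not links give a non-zero determinant, and $\gamma_w$ is a component of its zero set.

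In the plane, a line through $p(w)$ misses at least three neighbours of $w$. Their determinant has degree at most two and vanishes at three non-collinear points off the line, so it does not vanish on the line. Thus $\gamma_w$ is an irreducible conic.

Now consider cylinders. There are at least two bars at $w$, so $\mu_w\not\equiv m(w)$ by Lemma \ref{lem:planes}. Since $\mu_w(p(w))=m(w)$, the function $\mu_w$ is not constant. This excludes two links at $w$. It also excludes a single link with vector $\eta$. Indeed, the three bars would then define $\gamma_w$ and $\mu_w$ over the algebraic closure of $K(p,m)$, and $\eta\cdot(\mu_w-m(w))\equiv0$ would give $\mu_w\equiv m(w)$.

Suppose that $\gamma_w$ is a ruling, with height coordinate $z$. Let the neighbours of $w$ have points $p_i$, heights $z_i$ and velocities $(\varphi_i,\zeta_i)$, and put $d(p(w),p_i)=(\alpha_i,\beta_i)$. Then $\mu_w=(\varphi,\zeta)$ satisfies
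\[
\alpha_i(\varphi-\varphi_i)+(z-z_i)(\zeta-\zeta_i)=0,\qquad 1\le i\le4 .
\]
Solve two of these equations by Cramer's rule. The denominator has degree one in $z$, and by genericity its root depends on which two were chosen. The numerators of $\varphi$ and $\zeta$ have degrees at most two and one. Hence $\zeta$ is constant and $\varphi=\varphi_0+\varphi'z$, where $\varphi'\neq0$. Comparing coefficients gives
\[
(\varphi_i,\zeta_i)=(\varphi_0,\zeta)+\varphi'(z_i,\alpha_i).
\]
Since $M_w$ contains the constants, it has an element with the values $(z_i,\alpha_i)$ at the four neighbours. Now $\alpha_i$ is linear in $\bar p(w)$, and by genericity the same conclusion holds with any other point of the circle in place of $\bar p(w)$. Taking differences, we see that $M_w$ has an element with the values $(0,\ell(\bar p_i))$ for every linear form $\ell$. So (\ref{eq:eq}) gives
\[
\sum_i\omega_i\beta_i\bar p_i=0,\qquad\sum_i\omega_i\beta_i=0,\qquad\sum_i\omega_i\alpha_i=0 .
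\]
Thus $(\omega_i\beta_i)$ is a non-zero multiple of the affine dependence $\lambda$ of the four points $\bar p_i$, and $\sum_i\lambda_i\alpha_i/\beta_i=0$. This is impossible. The $z_i$ are distinct, $\lambda_i\alpha_i\neq0$, and $\beta_i=z_w-z_i$ where the height $z_w$ of $p(w)$ is transcendental over all the other quantities.
\end{proof}

\begin{lemma}\label{lem:twelve}
In any relation, a connected set of ordinary vertices has at most twelve elements.
\end{lemma}

\begin{proof}
Let $w$ and $a$ be adjacent ordinary vertices, and let $a_1,a_2,a_3$ be the other neighbours of $a$. Choose $x\in\gamma_w$ generically over $K'(p,m)$, and obtain $(p',m')$ from $(p,m)$ by giving $w$ the flag $(x,\mu_w(x))$. A polynomial over $K'(p|_{V-w})$ which vanishes at $x$ vanishes on $\gamma_w$, and hence at $p(w)$. So $p'$ is $T$-generic over $K'$. The same ties therefore form a relation at $p'$, and they vanish at $m'$. The flags of $a_1,a_2,a_3$ have not changed. Applying Lemma \ref{lem:deg4} to $a$ at $p'$, we obtain
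\begin{equation}\label{eq:bip}
d(x,y)\cdot(\mu_w(x)-\mu_a(y))=0
\end{equation}
for all $y\in\gamma_a$ near $p(a)$. Hence (\ref{eq:bip}) holds identically on $\gamma_w\times\gamma_a$.

\smallskip\noindent
\textbf{Case 1. The plane.} Let $D'$ be the determinant of $(x,\mu_w(x))$ and the flags of $a_1$ and $a_2$. It vanishes on $\gamma_a$. It is not identically zero, since Lemma \ref{lem:deg4} would then force the determinant of the flags of $a_1,a_2,a_3$ to vanish near $p(a)$. So the zero set of $D'$ is the conic $\gamma_a$. As $D'(x)=0$, we get $\gamma_w=\gamma_a$. The whole connected set therefore lies on one conic, and has at most five elements.

\smallskip\noindent
\textbf{Case 2. Cylinders.} We first show that $d(y,x')$ and $d(y,x'')$ are independent for general $y\in\gamma_a$ and $x',x''\in\gamma_w$. Otherwise, for each $y\in\gamma_a$, the curve $\gamma_w$ lies in a plane containing the spoke of $y$. This plane does not depend on $y$, because $\gamma_w$ is not a line. It contains infinitely many spokes, so it is horizontal or contains the axis. But it also contains $p(w)$ and $p(a)$, contrary to genericity.

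Suppose now that $\gamma_w$ and $\mu_w$ are defined over an algebraically closed field $K_1\supseteq K$. Choose three $K_1$-points of $\gamma_w$ in general position. By Lemmas \ref{lem:curve} and \ref{lem:three}(b), the determinant of their flags is non-zero on $S_a$. By (\ref{eq:bip}), $\gamma_a$ is a component of its zero set, and by the previous paragraph $\mu_a$ is determined by two of these flags. So $\gamma_a$ and $\mu_a$ are also defined over $K_1$.

For one vertex of the connected set we can take $K_1$ to be the algebraic closure of the field generated over $K$ by the flags of three of its neighbours. This field has transcendence degree at most twelve over $K$. If the set has $N$ vertices, then each of them lies on a curve defined over $K_1$. Hence $2N\le 12+N$.
\end{proof}

\section{Characterisation of the rigidity matroid}\label{sec:char}

We keep the notation of the previous section. In the next definitions, either $A=T$ and $\Lambda=\Lambda_0$, or $A\supseteq T$ and $\Lambda$ is the space of all loads on $A$.

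A \emph{$\Lambda$-stress} assigns to each member $i$ a load $\Phi_i$ in its space, in such a way that $\sum_i\Phi_i\in\Lambda$. It \emph{loads} a vertex $v$ if some $\Phi_i$ involves $v$. A \emph{$\Lambda$-circuit} is a minimal set $Z$ of ties with a non-trivial combination in $\Lambda$. Grouping the terms of this combination by member gives a $\Lambda$-stress. We call $Z$ \emph{essential} if it has a vertex outside $A$ and this stress loads all its vertices outside $A$. Each such vertex then meets ties of at least two members.

\begin{lemma}\label{lem:ess}
Suppose that a $\Lambda$-stress loads $v\notin A$. Then $v$ lies in an essential $\Lambda$-circuit, all of whose vertices outside $A$ are loaded by the given stress.
\end{lemma}

\begin{proof}
Consider the $\Lambda$-stresses which load $v$ and which, outside $A$, load only vertices loaded by the given one. Choose one whose set $U$ of loaded vertices outside $A$ is minimal. By Lemma \ref{lem:span} we may write each of its loads, modulo $\Lambda_0\subseteq\Lambda$, as a combination of ties with ends in $U\cup A$. The total lies in $\Lambda$, so it is a sum of combinations in $\Lambda$ supported by $\Lambda$-circuits of these ties. One of the corresponding stresses loads $v$. By minimality it loads all of $U$.
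\end{proof}

Put $c=4k^*+2$ and $s=61c$.

\begin{lemma}\label{lem:small}
An essential $\Lambda_0$-circuit $Z$ has at most $s$ vertices outside $T^*$.
\end{lemma}

\begin{proof}
Let $U$ be the set of these vertices. Each has degree at least four by Lemma \ref{lem:deg3}. Since proper subsets of $Z$ are independent, $|Z|\le 2(|U|+k^*)+1$. Hence
\[
\sum_{v\in T^*}\deg v+\sum_{v\in U}(\deg v-4)\le c .
\]
A vertex of $U$ which is not ordinary has degree at least five or has a neighbour in $T^*$. So there are at most $c$ such vertices, and their degrees sum to at most $5c$. Consider a component of the subgraph induced by the ordinary vertices. If no tie leaves it, then its ties form a relation, and so it is all of $Z$. Otherwise it is joined to a non-ordinary vertex of $U$. Lemma \ref{lem:twelve} now gives $|U|\le c+12\cdot5c$.
\end{proof}

It remains to show that there cannot be many of these small circuits. We use the sunflower lemma \cite{ER}: among more than $s!\,N^s$ distinct sets of size at most $s$, there are $N+1$ whose pairwise intersections are all equal.

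\begin{lemma}\label{lem:sun}
Let $N=2(s+k^*)+1$. At most $k^*+s\cdot s!\,N^s$ vertices are loaded by $\Lambda_0$-stresses.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas \ref{lem:ess} and \ref{lem:small} and the sunflower lemma, there are essential $\Lambda_0$-circuits $Z_1,\dots,Z_N$ and a set $A\supseteq T^*$ with $|A|\le s+k^*$ such that the sets $V(Z_j)\sm A$ are non-empty and pairwise disjoint. Let $\Lambda$ be the space of all loads on $A$. The stress of $Z_j$ is also a $\Lambda$-stress. So Lemma \ref{lem:ess} gives an essential $\Lambda$-circuit $Z_j'$ whose set $U_j$ of vertices outside $A$ is contained in $V(Z_j)$. By minimality every tie of $Z_j'$ has an end in $U_j$.

We claim that some $w_j\in U_j$ has degree at most three in $Z_j'$. Let $i$ ties of $Z'_j$ lie inside $U_j$, and let $e$ ties join $U_j$ to $A$. The degrees of the vertices of $U_j$ sum to $2i+e$. As $Z_j'$ is a circuit, $i+e\le2|U_j|+1$. The ties inside $U_j$ vanish on constants, so have rank at most $2|U_j|-2$. Hence $i\le 2|U_j|-1$ if $e=0$, and $i\le2|U_j|-2$ if $e>0$. The last two bounds when $e\le 2$, and the first when $e\ge3$, give $2i+e<4|U_j|$. This proves the claim.

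Each $Z_j'$ has a combination which is a load on $A$. Since $N>2|A|$, some non-trivial combination of these $N$ loads is zero. This is a relation. If $Z_j'$ occurs in it, then the ties at $w_j$ are exactly those of $Z_j'$, because the sets $U_j$ are disjoint. There are at most three of these ties, and they belong to at least two members. This contradicts Lemma \ref{lem:deg3}.
\end{proof}

We can now prove Theorem \ref{thm:main} together with the counting characterisation.

\begin{theorem}\label{thm:char}
There is a function $f(k)=2^{O(k^2\log k)}$ for which Theorem \ref{thm:main} and the following both hold. A $T$-generic framework in the plane or on concentric cylinders, with $|T|\le k$, is independent if and only if
\[
|E(\K)|\le\val(\K)
\]
for every cover $\K$ of order at most $f(k)$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:val}. For the other statements let $C$ be a circuit. If $C$ is a single edge $e$ then $R_e=0$, and we take the cover with $F=\{e\}$, $q=0$ and $A$ the set of ends of $e$. Otherwise we use the notation above. Let $A_0$ consist of $T$ and the vertices loaded by $\Lambda_0$-stresses. Its size is bounded by Lemma \ref{lem:sun}.

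Every edge of $C$ belongs to exactly one member. Call a member \emph{active} if it has an edge of $C$. Take the linear dependence of the rows of $C$ and group its terms by member. We obtain loads $\Phi_i$, one for each active member, with $\sum\Phi_i=0$. They form a $\Lambda_0$-stress, so they are loads on $A_0$. Since $C$ is a circuit, every proper subfamily of the $\Phi_i$ is linearly independent. Hence there are at most $2|A_0|+1$ active members. Every flex of $(C,p)$ is trivial on every body, so this proves Theorem \ref{thm:main}.

Let $B_1,\dots,B_q$ be the active bodies and let $F$ be the set of bars. Form $A$ by adding to $A_0$ the ends of the bars, a full subset of size at most two from each $B_j$, and all vertices which lie in two of the $B_j$. Two bodies share at most one vertex outside $T$, so $|A|=O(|A_0|^2)$. Put $P_j=B_j\cap A$ and $Y_j=B_j\sm A$. This defines a cover $\K$ with $C\subseteq E(\K)$. The spaces of the members lie in the row space of $C$, so Lemma \ref{lem:val} gives
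\[
\val(\K)\le|C|-1<|E(\K)| .
\]
The bound on $f$ follows from $s=O(k^2)$.
\end{proof}

\subsection{Computing the rank}

\begin{theorem}\label{thm:alg}
Fix $k$. Given $G$, rational radii, and rational positions for a set $T$ of at most $k$ vertices, the rank of a $T$-generic realisation of $G$ can be computed in deterministic polynomial time. In particular, its infinitesimal rigidity can be decided in polynomial time.
\end{theorem}

\begin{proof}
By the greedy algorithm it is enough to test independence. We search for a cover of order at most $f(k)$ which violates Theorem \ref{thm:char}. There are polynomially many choices for $A,F,P_1,\dots,P_q$. For each choice, $\rho$ is the rank of a matrix of bounded size whose entries are rational functions of boundedly many indeterminates, so it can be computed in polynomial time.

For $Y\subseteq V\sm A$ put $h_j(Y)=|E(P_j\cup Y)|-|E(P_j)|-2|Y|$. Then
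\[
|E(\K)|-\val(\K)=\Bigl|F\cup\bigcup_jE(P_j)\Bigr|-\rho+\sum_jh_j(Y_j).
\]
The function $h_j$ is supermodular. So, for any set $W$, it has a unique minimal maximiser $Y_j(W)$ among the subsets of $V\sm(A\cup W)$, and this can be found in polynomial time \cite{GLS}. If $h_j(Y)>2|P_j|$ for some $Y$, then $P_j\cup Y$ induces more than $2|P_j\cup Y|$ edges and the framework is dependent. We may therefore assume that $h_j\le2|P_j|$.

Suppose that $Y_1,\dots,Y_q$ give a violating cover, with $\sum|Y_j|$ as small as possible. Then $h_j(Y)<h_j(Y_j)$ for all proper subsets $Y$ of $Y_j$, and so $h_j(Y_j)\geq 0$. We claim that $Y_j=Y_j(W)$ for some $W$ with $|W|\le2|P_j|$. Let $W$ be disjoint from $Y_j$ and put $Y^*=Y_j(W)$. Supermodularity and $h_j(Y^*\cup Y_j)\le h_j(Y^*)$ give $h_j(Y^*\cap Y_j)\ge h_j(Y_j)$. Hence $Y_j\subseteq Y^*$. If $Y_j\neq Y^*$, then adding a vertex of $Y^*\sm Y_j$ to $W$ strictly decreases the maximum of $h_j$. Starting from $W=\emptyset$, this can happen at most $2|P_j|$ times, which proves the claim.

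There are thus polynomially many candidates for each $Y_j$, and we test all $q$-tuples of disjoint candidates.
\end{proof}

\begin{cor}\label{cor:finite}
Fix $k$, and consider either the plane or a single cylinder. The placements of a set $T$ of $k$ labelled vertices fall into finitely many semialgebraic classes such that, for every graph containing $T$, the rigidity matroid of a $T$-generic realisation depends only on the class.
\end{cor}

\begin{proof}
Up to relabelling vertices outside $T$, there are finitely many patterns $(A,F,P_1,\dots,P_q)$ of order at most $f(k)$. For each of them, the fullness of the $P_j$ and the number $\rho$ are determined by which of finitely many polynomials vanish at $p|_T$. Now apply Theorem \ref{thm:char}.
\end{proof}

For a fixed placement of $T$, rational or not, the numbers $\rho$ in this corollary form a finite table. The algorithm of Theorem \ref{thm:alg} therefore also applies to any fixed pattern of coincidences or collinearities which is otherwise generic.

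\section{Unboundedly many coincident points}\label{sec:hard}

\emph{Edmonds' problem} \cite{Ed} asks whether a square matrix whose entries are $0$, $1$ or indeterminates has non-zero determinant. It includes identity testing for arithmetic formulas \cite{Va}. A deterministic polynomial-time algorithm for it would imply circuit lower bounds which are at present out of reach \cite{KI}. The following reduction is in the spirit of von Staudt's constructions.

\begin{theorem}\label{thm:hard}
Let $o_1,o_2,o_3$ be points of the plane, or of a cylinder, such that $d(o_1,o_2)$ and $d(o_1,o_3)$ are independent. Then Edmonds' problem reduces in polynomial time to deciding infinitesimal rigidity for $T$-generic frameworks with $p(T)\subseteq\{o_1,o_2,o_3\}$.
\end{theorem}

\begin{proof}
Start with a copy of $K_4$ formed by a vertex $u_0$ at $o_1$ and three generic vertices, one of which is called $y$. It is infinitesimally rigid by Theorem \ref{thm:laman}, so we need only consider flexes $m$ which vanish on it. We will add further vertices at $o_1$, and vertices called \emph{connectors}. Each connector is joined to $y$ and to some of the vertices at $o_1$. For a vertex $u$ at $o_1$ put
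\[
\alpha(u)=d(o_1,o_2)\cdot m(u),\qquad\beta(u)=d(o_1,o_3)\cdot m(u).
\]
A connector $w$ forces its neighbours at $o_1$ to have equal values of $\alpha$ if $p(w)=o_2$, of $\beta$ if $p(w)=o_3$, and of $\beta-s_w\alpha$ if $w$ is generic. The slopes $s_w$ are algebraically independent. A connector imposes no other condition, and its own velocity is uniquely determined. So the framework is infinitesimally rigid if and only if these equations in $\alpha$ and $\beta$ have only the zero solution. Using new connectors at $o_2$ and $o_3$, we can impose any equations $\alpha(u)=\alpha(u')$ and $\beta(u)=\beta(u')$ we wish.

Let $(a_{ij})$ be an $n\times n$ instance of Edmonds' problem in the indeterminates $X_1,\dots,X_r$. Join generic connectors $w_0,\dots,w_{r+1}$, with slopes $s_0,\dots,s_{r+1}$, to $u_0$. Any vertex joined to $w_l$ then satisfies $\beta=s_l\alpha$. Put $\lambda=s_{r+1}/s_0$. In the following two constructions, every new vertex at $o_1$ is uniquely determined by earlier ones, and no condition is imposed on earlier ones.

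\smallskip\noindent
\textbf{Multiplication.} Given $u$, add $u'$ joined to $w_l$ with $\alpha(u')=\alpha(u)$, and $u''$ joined to $w_0$ with $\beta(u'')=\beta(u')$. Then $\alpha(u'')=(s_l/s_0)\alpha(u)$. Interchanging the roles of $\alpha$ and $\beta$, and of $w_l$ and $w_0$, we can multiply a value of $\beta$ by $s_l/s_0$ in the same way.

\smallskip\noindent
\textbf{Averaging.} Given $u$ and $u'$, take a new generic connector $w$. Add $v_1$ joined to $w$ with $\alpha(v_1)=\alpha(u)$ and $\beta(v_1)=0$. Add $v_2$ joined to $w$ with $\alpha(v_2)=\alpha(u')$, so that $\beta(v_2)=s_w(\alpha(u')-\alpha(u))$. Using multiplication, add $v_3$ joined to $w$ with $\beta(v_3)=\lambda\beta(v_2)$. The slope $s_w$ cancels, and
\[
\alpha(v_3)=(1-\lambda)\alpha(u)+\lambda\alpha(u').
\]

Now add vertices $u_1,\dots,u_n$ at $o_1$ with $\beta(u_j)=0$. Let $a'_{ij}$ be obtained from $a_{ij}$ by substituting $s_l/s_0$ for each $X_l$. For each row $i$, start from $u_0$ and average successively with vertices whose $\alpha$-values are $a'_{ij}\alpha(u_j)$, for $j=1,\dots,n$. This produces a vertex with $\alpha$-value
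\[
\sum_j\lambda(1-\lambda)^{n-j}a'_{ij}\,\alpha(u_j),
\]
and we require this value to be zero. The resulting system has only the zero solution if and only if $\det(a'_{ij})\neq0$. Since the ratios $s_l/s_0$ are algebraically independent, this holds if and only if $\det(a_{ij})\not\equiv0$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Central projection preserves the rigidity matroid \cite{SW}, so our results for the plane carry over to the sphere.

In the plane, the hypothesis in Theorem \ref{thm:hard} that the points are not collinear is needed, unless Edmonds' problem is itself tractable. Suppose that $p(T)$ lies on a line, with arbitrary coincidences, and send this line to infinity as in \cite{EJ}. Each $t\in T$ then has a direction $\tau_t$ and velocity parameters $a_t,b_t$. The edge equations become
\[
\tau_t\cdot m(w)=a_t+b_t\,\tau_t\cdot p(w)^\perp,\qquad b_t=b_{t'},\qquad m(w)-m(w')=b_{ww'}(p(w)-p(w'))^\perp ,
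\]
for $w,w'\notin T$ and $t,t'\in T$ with $p(t)\neq p(t')$, where $b_{ww'}$ is a new unknown. After the $a_t$ are eliminated, each class of equal unknowns $b$ gives a system $Qm=b\,Qp^\perp$ with a constant matrix $Q$. This says that $m$ is annihilated by the intersection of the row space of $Q$ with one generic hyperplane. The dimension of a sum of such intersections is given by a theorem of Lov\'asz \cite{Lo}, and can be computed in polynomial time \cite{RW}. We do not know what happens on a cylinder when $T$ is unbounded and occupies two points.

Our function $f$ is large, and for a particular pattern Theorem \ref{thm:char} is less explicit than a tailored result such as Theorem \ref{thm:uv}. The exponential growth enters only through Lemma \ref{lem:sun}. It would be interesting to know whether $f$ can be taken to be linear, and whether the rank can be computed in time $g(k)|V|^{O(1)}$ for some function $g$.

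We expect Theorem \ref{thm:main} to hold on other algebraic surfaces, such as the cone and the ellipsoid, but we have not proved this. One would need analogues of Lemmas \ref{lem:three} and \ref{lem:curve}, and a replacement for the degree count in Lemma \ref{lem:sun}, which relies on there being two independent trivial motions.

\end{document}
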